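\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ee}{\mathbf e}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Hnil}{\operatorname{Hnil}}
\newcommand{\nilh}{\operatorname{nil}_{h}}
\newcommand{\catz}{\operatorname{cat}_{0}}
\newcommand{\Catz}{\operatorname{Cat}_{0}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\len}{\operatorname{len}}
\numberwithin{equation}{section}
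\title[Homology nilpotency of elliptic manifolds]
{Homology Nilpotency of Rationally Elliptic Manifolds:\\
Doubling and Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 55M30, 14F18}
\keywords{Homology nilpotency, rational category, elliptic manifold,
acyclic ideal, multiplier ideal}

\begin{document}
\begin{abstract}
We construct closed, simply connected, rationally elliptic manifolds whose
homology nilpotency is asymptotically twice their rational category. For
$m\geq2$ and $q\geq10m+5$ they satisfy
\[
 \catz=\nilh=(m+2)q+12m-1,\qquad \Hnil=(2m+1)q+8m+3,
\]
and their minimal models have two even and $16m+3$ odd generators. This raises
the limiting ratio $4/3$ of Parent's examples to $2$, gives exact values, and
yields unbounded gaps at fixed homotopy rank. The ratio is optimal for two
even generators: an elliptic model has $\Hnil=\catz$ if it has at most one
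even generator, and $\Hnil\leq2\catz$ if it has two. For any number of
generators we use multiplier ideals to prove $\Hnil<n(n+2)$, where
$n=\nilh\geq1$. Hence the gap is bounded when $\nilh$ is fixed, which
answers a question of Parent for elliptic spaces.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A rational homotopy type may have a short commutative model although all
quasi-isomorphic quotients of its minimal model are long. Parent \cite{Parent}
showed that the difference between the two lengths is unbounded on rationally
elliptic manifolds. We study how large the second length can be in terms of
the first.

Let $M$ be a simply connected minimal Sullivan algebra with augmentation ideal
$\m$. Write $\nilh(M)$ for the least $n$ such that $M$ is quasi-isomorphic to
a commutative differential graded algebra (cdga) $A$ with $(A^+)^{n+1}=0$. The
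\emph{homology nilpotency} of $M$ is
\[
 \Hnil(M)=\min\{n:\ \m^{n+1}\subset J\text{ for some acyclic
 differential ideal }J\subset M\}.
\]
Ideals are required to be homogeneous for the cohomological degree only. The
invariants of a space are those of its minimal model. Spaces are simply
connected and, to avoid trivialities, not rationally contractible.

\subsection{The geometric result and the upper bounds}

\begin{theorem}\label{thm:main}
Let $m\geq2$ and $q\geq10m+5$ be integers, let $K\geq3$ be odd, and put
\begin{equation}\label{eq:nh}
 n=(m+2)q+12m-1,\qquad h=(2m+1)q+8m+3.
\end{equation}
There is a closed, simply connected, rationally elliptic smooth manifold
$W=W_{m,q,K}$ with
\[
 e_0(W)=\catz(W)=\Catz(W)=\nilh(W)=n,\qquad \Hnil(W)=h.
\]
Its minimal model has two even and $16m+3$ odd generators. The manifold is
rationally $(K-1)$-connected, its dimension is odd and less than $4Kn^2$, and
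its rational Pontryagin classes vanish.
\end{theorem}

The gap is exactly $h-n=(m-1)(q-4)$. Taking $m=2$, every integer $\geq21$
occurs as the gap of a manifold of total rational homotopy rank $37$. Taking
$q=10m+5$ gives $n=10m^2+37m+9$ and $2n-h=46m+10$, so that
\begin{equation}\label{eq:doubling}
 \Hnil(W)\geq2n-15\sqrt n .
\end{equation}

The second theorem applies to all elliptic spaces.

\begin{theorem}\label{thm:upper}
Let $X$ be rationally elliptic with $\nilh(X)=n$. Let $k$ and $r$ be the
dimensions of $\pi_{\mathrm{even}}(X)\otimes\Q$ and
$\pi_{\mathrm{odd}}(X)\otimes\Q$.
\begin{enumerate}
\item If $k\leq1$, then $\Hnil(X)=n$.
\item If $k=2$, then $\Hnil(X)\leq2n$.
\item For every $k$, one has $\Hnil(X)<r(n+2)\leq n(n+2)$.
\end{enumerate}
\end{theorem}

Thus a gap needs at least two even generators, and by \eqref{eq:doubling} the
factor $2$ in part (2) cannot be lowered.

\subsection{Earlier work and the place of these results}

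Homology nilpotency was defined by Carrasquel-Vera
\cite[Definition~20]{CV} as an upper bound for rational sectional category.
It is the last term of the chain
\[
 e_0\leq\catz\leq\Catz=\nilh\leq\Hnil,
\]
where $e_0$ is the Toomer invariant and $\catz$, $\Catz$ are normalized
rational category and strong category. The equality is Cornea's
\cite{Cornea}. Elliptic spaces satisfy Poincar\'e duality \cite{Halperin}, and
for such spaces the first four terms agree, by F\'elix--Halperin--Lemaire
\cite{FHL} and Cornea--F\'elix--Lemaire \cite{CFL}.

The closest earlier result is \cite[Theorem~1.1]{Parent}. For $q\geq5$ it
gives elliptic manifolds with $\nilh=3q-2$ and $4q-6\leq\Hnil\leq4q-4$, whose
models have two even and $q+2$ odd generators. In that family the ratio
$\Hnil/\nilh$ stays below $4/3$, three values of $\Hnil$ remain possible, and
the gap is smaller than the homotopy rank. Theorem~\ref{thm:main} improves on
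each of these points with a different family. It also lowers the dimension
from order $n^8$ to order $n^2$. An earlier, non-elliptic example of Parent
with $\nilh=3$ and $\Hnil=4$ is described in \cite[Appendix~A]{Parent}.

Parent asks in \cite[Section~10]{Parent} whether the gap can be unbounded for
a fixed value of $\nilh$. Theorem~\ref{thm:upper}(3) shows that this cannot
happen among elliptic spaces. We know of no earlier upper bound for $\Hnil$ on
this class that depends on category alone.

Three ideas in Part~\ref{part:examples} come from \cite{Parent}: computing
$e_0$ with an orientation functional that vanishes on long words, forcing a
primitive into an acyclic ideal, and choosing degrees to make that primitive
unique. Our functionals combine the Grothendieck residue with the Berezin
integral. For related formulas for the top class of an elliptic model, see
\cite{Murillo}. Part~\ref{part:bounds} uses the description of category by
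F\'elix and Halperin \cite{FH} and the exactness of the Skoda complex of
multiplier ideals \cite{EL,Laz}. Lazarsfeld and Lee \cite{LL} already exploit
this complex as an exact subcomplex of a Koszul complex. What we add is that
it is stable under the full Sullivan differential, and that category controls
its size.

\subsection{Outline of the proofs}

In our examples, five odd generators $y_0,\ldots,y_4$ have nonzero
differential. After the even generators are inverted, each
$\tau_i=y_i/dy_i$ is a primitive of $1$. Both $\tau_0\tau_4$ and
$\tau_0\tau_1+\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_4$ then define orientation
functionals. Neighbouring $\tau_i$ share exterior variables, so the second
expression has poles of about half the order of the first. This keeps the
category small. On the other hand, an acyclic ideal containing $\m^h$ must
contain $x^h\tau_0$, where $x$ is the first even generator. We write down an
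essential cocycle in $\m^h+x^h\tau_0M$, which rules out such an ideal.

For $k\leq2$ we go in the opposite direction. A functional that vanishes on
long words yields primitives of $1$ with small poles, and these yield acyclic
ideals. For general $k$, category bounds the \L ojasiewicz exponent of the
polynomial relations in the model, and the Skoda complex turns this bound into
an acyclic ideal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic models and category}

We work over $\Q$ and follow \cite{FHT}. Let
$M=(\Lambda(x_1,\ldots,x_k,y_1,\ldots,y_r),d)$ be a minimal Sullivan algebra
with the $x_i$ even, the $y_j$ odd, and all degrees at least two. It is
\emph{elliptic} if $\dim H(M)<\infty$. Put
\[
 S=\Q[x_1,\ldots,x_k],\qquad \nn=(x_1,\ldots,x_k),\qquad
 I=(f_1,\ldots,f_r)\subset S,
\]
where $f_j$ is obtained from $dy_j$ by setting the odd generators equal to
zero. The Toomer invariant $e_0(M)$ is the largest $n$ such that $\m^n$
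contains an essential cocycle, that is, one which is not a boundary.

We use the following facts about an elliptic algebra $M$.
\begin{enumerate}
\item[(E1)] The ideal $I$ contains a power of $\nn$, and $H(M)$ satisfies
Poincar\'e duality in dimension $N=\sum|y_j|-\sum(|x_i|-1)$
\cite{Halperin}, \cite[Sections~32 and~38]{FHT}.
\item[(E2)] One has $e_0(M)=\catz(M)=\Catz(M)=\nilh(M)$
\cite{FHL,CFL,Cornea}.
\item[(E3)] One has $r\leq\catz(M)$ \cite[Theorem~32.6]{FHT}.
\item[(E4)] If $n=\catz(M)$, the projection $M\to M/\m^{n+1}$ factors as
$M\to M'\xrightarrow{\simeq}M/\m^{n+1}$, where the first map has a cdga
retraction \cite[Theorem~4.7]{FH}.
\end{enumerate}
A differential ideal $J$ is acyclic exactly when $M\to M/J$ is a
quasi-isomorphism. In particular $\nilh\leq\Hnil$, and an acyclic ideal
contains no essential cocycle of $M$.

\subsection{Acyclic ideals from localization}

The first part of the next lemma is a variant of \cite[Lemma~3.1]{Parent}.

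\begin{lemma}\label{lem:acyclic}
Let $A$ be a cdga and $g\in A$ a non-zero-divisor of even degree.
\begin{enumerate}
\item If $g=dp$, then the ideal $(p,g)$ is acyclic.
\item If $\tau\in A[g^{-1}]$ has degree $-1$ and $d\tau=1$, then
$O(\tau)=\{u\in A:\tau u\in A\}$ is an acyclic differential ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Subtracting $d(pv')$ from a cocycle $pv+gv'$ leaves a cocycle $u=pw$. Then
$0=p\,du=gu$, so $u=0$.

(2) The set $O(\tau)$ is a graded ideal. The identity
$d(\tau u)=u-\tau\,du$ shows that it is stable under $d$. If $u\in O(\tau)$ is
closed, then $u=d(\tau u)$, and $\tau u\in O(\tau)$ because $\tau^2=0$.
\end{proof}

\subsection{Residues and orientation functionals}

Let $L=M[(x_1\cdots x_k)^{-1}]$. The \emph{length} of a Laurent monomial is
the sum of its exponents. Let $L^-$ be the span of the monomials in which
every $x_i$ has negative exponent, and $L^+$ the span of all other monomials.
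Define $\Res:L\to\Q$ as the coefficient of
\[
 \frac{y_1\cdots y_r}{x_1\cdots x_k}.
\]
This monomial has length $r-k$ and, when $M$ is elliptic, degree $N-k$.

\begin{lemma}\label{lem:res}
One has $\Res\circ\,d=0$. For homogeneous $\varepsilon\in L$, the functional
$u\mapsto\Res(\varepsilon u)$ on $M$ is zero if and only if
$\varepsilon\in L^+$. It vanishes on boundaries if and only if
$d\varepsilon\in L^+$. Every functional on $M$ supported in one degree arises
from a homogeneous $\varepsilon\in L^-$.
\end{lemma}
\begin{proof}
On $L$ we have $d=\sum_v(dv)\partial_v$, summed over the generators. Since
$dv$ does not involve $v$, we have $(dv)\partial_vu=\pm\partial_v((dv)u)$. A
partial derivative has residue zero, so $\Res\circ\,d=0$.

The space $L^+$ is an $M$-submodule on which $\Res$ vanishes, and the monomial
bases of $L^-$ and $M$ are dual up to sign. Together with
$\Res(\varepsilon\,du)=\pm\Res((d\varepsilon)u)$, this proves the remaining
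assertions.
\end{proof}

\part{Manifolds with nearly doubled nilpotency}\label{part:examples}

\section{The family and a finite quotient}\label{sec:family}

Throughout this part, $m,q,K,n,h$ are as in Theorem~\ref{thm:main}. Put
$m_0=\cdots=m_4=m$ and $m_5=m-1$. Let $B$ be the exterior algebra on odd
generators
\[
 a_{p,l}\ \ (1\leq p\leq5),\qquad b_{p,l}\ \ (0\leq p\leq4),\qquad
 c_{p,l}\ \ (0\leq p\leq5),
\]
where $1\leq l\leq m_p$. There are $16m-2$ of them. Define
\[
 \alpha_p=\sum_lc_{p,l}a_{p,l},\qquad \beta_p=\sum_lc_{p,l}b_{p,l},\qquad
 \gamma_i=\beta_i\alpha_{i+1}\quad(0\leq i\leq4).
\]
A product of more than $m_p$ factors from $\{\alpha_p,\beta_p\}$ is zero,
since each of its terms repeats some $c_{p,l}$. Therefore
\begin{equation}\label{eq:vanishing}
 \gamma_{i-1}^{\,s}\gamma_i^{\,t}=0\quad(1\leq i\leq4,\ s+t>m),
 \qquad \gamma_4^{\,m}=0.
\end{equation}
Take even generators $x,z$ and set
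\[
 X_0=x^q,\qquad X_1=X_2=X_3=x^{q-1}z,\qquad X_4=z^q.
\]
Our model is
\begin{equation}\label{eq:model}
 M=M_{m,q,K}=B[x,z]\otimes\Lambda(y_0,\ldots,y_4),\qquad
 dy_i=f_i=X_i-\gamma_i,
\end{equation}
with $d=0$ on $B[x,z]$. The degrees are
\begin{equation}\label{eq:degrees}
 \begin{gathered}
 |x|=2K,\qquad |z|=2Kh,\qquad |a_{p,l}|=|c_{p,l}|=K,\\
 |b_{p,l}|=|X_p|-3K,\qquad |y_i|=|X_i|-1.
 \end{gathered}
\end{equation}
These degrees have the required parities and give $|\gamma_i|=|X_i|$. The
smallest of them is $K$. So $M$ is a simply connected minimal Sullivan algebra
with $r=16m+3$ odd generators.

The lengths that matter are values of the increasing function
\begin{equation}\label{eq:ell}
 \ell(t)=r+2q-4+(q-4)t,\qquad\text{with}\quad \ell(m)=n,\quad\ell(2m-1)=h.
\end{equation}

\begin{proposition}\label{prop:quotient}
The ideal $(y_0,f_0,y_4,f_4)$ is acyclic and contains $\m^{h+1}$. Hence $M$ is
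elliptic and $\Hnil(M)\leq h$.
\end{proposition}
\begin{proof}
The element $f_0$ is monic in $x$, so it is a non-zero-divisor. The quotient
$M/(y_0,f_0)$ is a polynomial algebra in $z$, in which $f_4$ is monic. Two
applications of Lemma~\ref{lem:acyclic}(1) prove acyclicity.

Consider a monomial $x^{qs+s'}z^{qt+t'}v$, where $0\leq s',t'<q$ and $v$ is a
product of odd generators other than $y_0,y_4$. Modulo the ideal it equals
$x^{s'}z^{t'}\gamma_0^s\gamma_4^tv$. This is zero unless $s\leq m$,
$t\leq m-1$ and $\len v+4(s+t)\leq r-2$. In that case the original monomial
has length at most
\[
 q(s+t)+2(q-1)+r-2-4(s+t)=\ell(s+t)\leq h.\qedhere
\]
\end{proof}

\section{A short trace and the category}\label{sec:category}

\subsection{The trace}

Since $\gamma_i$ is nilpotent, $f_i$ is invertible in $L=M[(xz)^{-1}]$. Put
\[
 \tau_i=\frac{y_i}{f_i}=y_i\sum_{t\geq0}\frac{\gamma_i^t}{X_i^{t+1}},\qquad
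 \varepsilon=\sum_{i=1}^4\tau_{i-1}\tau_i,\qquad
 \lambda(u)=\Res(\varepsilon u)\quad(u\in M).
\]
Here $\Res$ is the coefficient of the product of all $r$ odd generators
divided by $xz$.

\begin{lemma}\label{lem:trace}
The functional $\lambda$ vanishes on boundaries and on $\m^{n+1}$.
\end{lemma}
\begin{proof}
From $d\tau_i=1$ we get $d\varepsilon=\tau_4-\tau_0$. This lies in $L^+$,
because $\tau_0\in M[x^{-1}]$ and $\tau_4\in M[z^{-1}]$. Lemma~\ref{lem:res}
gives the first assertion.

By \eqref{eq:vanishing}, every monomial of $\tau_{i-1}\tau_i$ has length at
least $2-2q-(q-4)m=r-2-n$. Its product with a word of length greater than $n$
has length greater than $r-2$, and hence has residue zero.
\end{proof}

\subsection{A supply of orientation cocycles}

Let $\ee_0,\ldots,\ee_4$ be the unit vectors of $\N^5$. For $\nu\in\N^5$ write
$|\nu|=\sum\nu_i$ and $X^\nu=\prod X_i^{\nu_i}$. Define
\[
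 P=\{\nu\in\N^5:\ \nu_{i-1}+\nu_i\leq m\ \ (1\leq i\leq4),\ \
 \nu_4\leq m-1\}.
\]

\begin{lemma}\label{lem:kappa}
There are homogeneous elements $\kappa_\nu\in B$, for $\nu\in P$, of word
length $r-5-4|\nu|$, such that $\kappa_0$ is a nonzero multiple of the product
of all generators of $B$, and
\[
 \gamma_i\kappa_\nu=
 \begin{cases}\kappa_{\nu-\ee_i},&\nu_i>0,\\0,&\nu_i=0.\end{cases}
\]
\end{lemma}
\begin{proof}
Fix $1\leq p\leq4$, and let $\xi,\eta,\rho$ be central indeterminates. Define
elements $\kappa^{(p)}_{s,t}$ by
\[
 G=\prod_{l=1}^m(\rho\,c_{p,l}a_{p,l}b_{p,l}+\xi b_{p,l}-\eta a_{p,l})
 =\sum_{s+t\leq m}\xi^s\eta^t\frac{\rho^{m-s-t}}{(m-s-t)!}\,
 \kappa^{(p)}_{s,t}.
\]
Multiplying the $l$th factor by $c_{p,l}a_{p,l}$ gives
$\xi c_{p,l}a_{p,l}b_{p,l}$. Multiplying it by $c_{p,l}b_{p,l}$ gives
$\eta c_{p,l}a_{p,l}b_{p,l}$. Hence $\alpha_pG=\xi\,\partial_\rho G$ and
$\beta_pG=\eta\,\partial_\rho G$, that is,
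\[
 \alpha_p\kappa^{(p)}_{s,t}=\kappa^{(p)}_{s-1,t},\qquad
 \beta_p\kappa^{(p)}_{s,t}=\kappa^{(p)}_{s,t-1},
\]
where a negative index gives zero. The element $\kappa^{(p)}_{s,t}$ has length
$3m-2(s+t)$. The products
\[
 \kappa_\nu=\beta_0^{\,m-\nu_0}
 \Bigl(\prod_{p=1}^4\kappa^{(p)}_{\nu_{p-1},\nu_p}\Bigr)
 \alpha_5^{\,m-1-\nu_4}
\]
then have all the stated properties.
\end{proof}

For a function $g:\N^5\to\Q$ supported in $P$, put
\[
 \langle g\rangle=\sum_{\nu\in P}g(\nu)X^\nu\kappa_\nu\in B[x,z],\qquad
 (\Delta_ig)(\nu)=g(\nu)-g(\nu+\ee_i).
\]
The function $\Delta_ig$ is again supported in $P$, and Lemma~\ref{lem:kappa}
gives
\begin{equation}\label{eq:difference}
 f_i\langle g\rangle=X_i\langle\Delta_ig\rangle.
\end{equation}
For $i<j$, let $Y_{ij}$ be the ordered product of the three generators $y_s$
with $s\notin\{i,j\}$, and put
\[
 Z_{ij}(g)=\frac{X_iX_j}{xz}\,\langle g\rangle\,Y_{ij}.
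\]
This belongs to $M$, since $x$ divides $X_i$ and $z$ divides $X_j$. Its term
indexed by $\nu$ has word length
\begin{equation}\label{eq:termlength}
 (2q-2)+q|\nu|+(r-5-4|\nu|)+3=\ell(|\nu|).
\end{equation}

\begin{lemma}\label{lem:cycles}
Let $0\leq t\leq3$, and let $g$ be supported in $P$ with $g(0)\neq0$. Then
\[
 \zeta_t(g)=\frac{\langle g\rangle}{xz}\,
 d(y_0\cdots y_t)\,d(y_{t+1}\cdots y_4)
 =\sum_{i\leq t<j}\pm Z_{ij}(\Delta_i\Delta_jg)
\]
is a cocycle of $M$ with $\lambda(\zeta_t(g))\neq0$. In particular it is
essential.
\end{lemma}
\begin{proof}
The first expression is closed in $L$. The second follows from
\eqref{eq:difference} and lies in $M$.

The product $\tau_{s-1}\tau_sY_{ij}$ is zero unless $(i,j)=(s-1,s)$. As
$i\leq t<j$, only $(i,j)=(t,t+1)$ contributes to $\varepsilon\zeta_t(g)$, and
\[
 \varepsilon\zeta_t(g)
 =\pm\frac{y_ty_{t+1}}{f_tf_{t+1}}\cdot
  \frac{f_tf_{t+1}\langle g\rangle}{xz}\,Y_{t,t+1}
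 =\pm\frac{\langle g\rangle}{xz}\,y_0\cdots y_4.
\]
The constant term of $\langle g\rangle$ in $x,z$ is $g(0)\kappa_0$, so the
residue is nonzero.
\end{proof}

\begin{proposition}\label{prop:category}
One has $e_0(M)=\catz(M)=\Catz(M)=\nilh(M)=n$.
\end{proposition}
\begin{proof}
Let $g$ be the indicator function of $\{t\ee_0:0\leq t\leq m\}$. For $j\geq1$,
the function $\Delta_0\Delta_jg$ is the indicator function of the point
$m\ee_0$. By \eqref{eq:termlength}, the essential cocycle $\omega=\zeta_0(g)$
lies in $\m^n$. Thus $e_0(M)\geq n$.

Since $|\varepsilon|=-2$ and $\lambda(\omega)\neq0$, the degree of $\omega$ is
the formal dimension $N$. If $u\in\m^{n+1}$ were an essential cocycle, duality
would give a cocycle $v$ with $[uv]=[\omega]$. Lemma~\ref{lem:trace} would
then give $\lambda(\omega)=\lambda(uv)=0$, which is false. So $e_0(M)=n$, and
(E2) gives the other equalities.
\end{proof}

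\section{The obstruction from one forced primitive}\label{sec:obstruction}

\begin{lemma}\label{lem:primitive}
An acyclic differential ideal of $M$ that contains $x^h$ also contains
$x^h\tau_0$.
\end{lemma}
\begin{proof}
The ideal contains an element $u$ of degree $2Kh-1$ with $du=x^h$. By
\eqref{eq:degrees}, the generators $z,y_1,\ldots,y_4$ have larger degree. So
$u=u_0+y_0u_1$ with $u_0,u_1\in B[x]$. All degrees in $B[x]$ are multiples of
$K$, hence $u_0=0$. Then $f_0u_1=x^h$, and $u=x^h\tau_0$.
\end{proof}

\begin{theorem}\label{thm:algebra}
The ideal $\m^h+x^h\tau_0M$ of $M$ contains an essential cocycle.
Consequently $\Hnil(M)=h$.
\end{theorem}
\begin{proof}
Note that $x^h\tau_0\in M$, since $h\geq(m+1)q$. Let $\chi$ be the indicator
function of $P$. We show that the essential cocycle $\zeta_2(\chi)$ lies in the
ideal, one summand $Z_{ij}(\Delta_i\Delta_j\chi)$ at a time.

Fix $i\in\{0,1,2\}$ and $j\in\{3,4\}$, and write $\nu'=\nu+\ee_i+\ee_j$. Split
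\[
 \Delta_i\Delta_j\chi=g_1+g_2,
\]
where $g_1$ is supported on $\{\nu:\nu'_2+\nu'_3\leq m\}$ and $g_2$ on
$\{\nu:\nu'_2+\nu'_3\geq m+1\}$.

\emph{The function $g_1$.} Let $\chi_-$ be the indicator function of the
conditions $\nu_0+\nu_1\leq m$, $\nu_1+\nu_2\leq m$. Let $\chi_+$ be that of
$\nu_3+\nu_4\leq m$, $\nu_4\leq m-1$. If $\nu'_2+\nu'_3\leq m$, then
$\chi=\chi_-\chi_+$ at each of the points $\nu$, $\nu+\ee_i$, $\nu+\ee_j$,
$\nu'$. The two factors depend on disjoint sets of coordinates, so
\[
 g_1(\nu)=(\Delta_i\chi_-)(\nu)\,(\Delta_j\chi_+)(\nu).
\]
The first factor is zero unless $\nu_0+\nu_1+\nu_2\geq m$. The second is zero
unless $\nu_3+\nu_4\geq m-1$. Thus $|\nu|\geq2m-1$ on the support of $g_1$,
and $Z_{ij}(g_1)\in\m^h$ by \eqref{eq:termlength}.

For $g_2$ we use that $\nu_0$ occurs in only one inequality defining $P$.
Hence
\begin{equation}\label{eq:face}
 (\Delta_0\chi)(\nu)\neq0\quad\Longrightarrow\quad\nu_0+\nu_1=m.
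\end{equation}

\emph{The function $g_2$ when $i=0$.} If $g_2(\nu)\neq0$, then
\eqref{eq:face}, applied at $\nu$ or at $\nu+\ee_j$, gives $\nu_0+\nu_1=m$.
Also $\nu_2+\nu_3\geq m$. So $|\nu|\geq2m$, and $Z_{0j}(g_2)\in\m^h$.

\emph{The function $g_2$ when $i\in\{1,2\}$.} The condition
$\nu'_2+\nu'_3\geq m+1$ does not involve $\nu_0$. Therefore $\Delta_0g_2$ is
the restriction of $\Delta_i\Delta_j\Delta_0\chi$ to the set where this
condition holds. If $(\Delta_0g_2)(\nu)\neq0$, then \eqref{eq:face} applies at
one of the four points above, which gives $\nu'_0+\nu'_1\geq m$. Hence
\[
 \nu'_0+\nu'_1+\nu'_2+\nu'_3\geq2m+1
\]
on the support of $\Delta_0g_2$. By \eqref{eq:difference},
\[
 f_0\cdot\frac{X_iX_j}{xz}\langle g_2\rangle
 =\sum_\nu(\Delta_0g_2)(\nu)\,\frac{X_0X^{\nu'}}{xz}\,\kappa_\nu.
\]
Each of $X_0/x,X_0,\ldots,X_3$ is divisible by $x^{q-1}$, and $X^{\nu'}$ is
divisible by $z$ because $\nu'_j\geq1$. So the right side is divisible in
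$B[x,z]$ by $x^{(2m+2)(q-1)}$. Our hypothesis on $q$ says that
\[
 (2m+2)(q-1)-h=q-10m-5\geq0.
\]
The right side is therefore $x^hv$ with $v\in B[x,z]$. Since $i\neq0$, the
product $Y_{ij}$ contains $y_0$, and
\[
 Z_{ij}(g_2)=\frac{x^hv}{f_0}\,Y_{ij}\in x^h\tau_0M.
\]
This proves the first assertion.

By Lemma~\ref{lem:primitive}, an acyclic ideal containing $\m^h$ would contain
$\zeta_2(\chi)$, which is impossible. Hence $\Hnil(M)\geq h$, and
Proposition~\ref{prop:quotient} gives equality.
\end{proof}

\section{Realization by closed manifolds}\label{sec:manifolds}

We need the following case of the theorem of Barge and Sullivan
\cite[Theorem~1]{Barge}, \cite[Theorem~13.2]{Sullivan}. Suppose that a simply
connected minimal Sullivan algebra of finite type has Poincar\'e duality
cohomology in dimension $N\geq5$, with $4\nmid N$. Then it is the minimal model
of a closed, simply connected smooth $N$-manifold whose rational Pontryagin
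classes vanish.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $M_{m,q,K}$ is elliptic by Proposition~\ref{prop:quotient}. Put
\[
 D=\sum_{i=0}^4|X_i|=2K\bigl(4q-3+h(q+3)\bigr)\leq2Kh(q+4).
\]
By (E1) and \eqref{eq:degrees}, the formal dimension is
\[
 N=(m+1)D-2K(h+2m+2)-3.
\]
This number is odd and at least five, so the quoted theorem provides $W$. Since
$(m+1)(q+4)\leq n$ and $2n-h=3q+16m-5>0$, we have $N<2Khn<4Kn^2$. The smallest
generator degree is $K$, which gives the rational connectivity.
Proposition~\ref{prop:category} and Theorem~\ref{thm:algebra} give the
invariants.
\end{proof}

Here are some values for the smallest allowed $q$.
\begin{center}
\begin{tabular}{rrrrrr}
\toprule
$m$ & $q$ & Generators & $\catz=\nilh$ & $\Hnil$ & Ratio exceeds\\
\midrule
2 & 25 & 37 & 123 & 144 & 1.17\\
4 & 45 & 69 & 317 & 440 & 1.38\\
10 & 105 & 165 & 1379 & 2288 & 1.65\\
100 & 1005 & 1605 & 103709 & 202808 & 1.95\\
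\bottomrule
\end{tabular}
\end{center}

\part{Upper bounds for all elliptic spaces}\label{part:bounds}

From now on $M$ is an arbitrary elliptic minimal algebra, with the notation of
Section~\ref{sec:prelim}, and $n=e_0(M)=\catz(M)=\nilh(M)$.

\section{At most two even generators}\label{sec:two}

If $k=0$, then $\m^{r+1}=0$, so $n\leq\Hnil(M)\leq r\leq n$ by (E3). This
proves Theorem~\ref{thm:upper} for $k=0$. We assume $k\geq1$ in the rest of
this part.

Each localization $M[x_i^{-1}]$ is acyclic, and so is $L$. Indeed, by (E1)
there is an odd element $p$ such that $dp$ is a power of $x_i$ plus an element
of the nilpotent ideal $(y_1,\ldots,y_r)$. Then $dp$ is invertible in
$M[x_i^{-1}]$, and $d(p/dp)=1$.

Let $\omega$ be an essential cocycle of degree $N$. It does not lie in
$\m^{n+1}+dM$, because $e_0(M)=n$. Choose a functional $\lambda$, supported in
degree $N$, that vanishes on $\m^{n+1}+dM$ but not on $\omega$. By
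Lemma~\ref{lem:res}, $\lambda(u)=\Res(\varepsilon u)$ for an element
$\varepsilon$ satisfying
\begin{equation}\label{eq:epsilon}
 \varepsilon\in L^-,\qquad|\varepsilon|=-k,\qquad d\varepsilon\in L^+,\qquad
 \varepsilon\,\m^{n+1}\subset L^+,\qquad\varepsilon\notin L^++dL.
\end{equation}
The last condition holds because $\Res(\varepsilon\omega)\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(1)]
Let $k=1$. Then $L^+=M$, so $d\varepsilon\in M^0=\Q$. This scalar is nonzero,
because $L$ is acyclic and $\varepsilon\notin dL$. Rescale $\lambda$ so that
$d\varepsilon=1$. The ideal $O(\varepsilon)$ is acyclic by
Lemma~\ref{lem:acyclic}(2), and it contains $\m^{n+1}$ by \eqref{eq:epsilon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(2)]
Call the even generators $x,z$. Then $L^+=M[x^{-1}]+M[z^{-1}]$, so
\[
 d\varepsilon=\tau_z-\tau_x,\qquad\tau_x\in M[x^{-1}],\quad
 \tau_z\in M[z^{-1}],
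\]
with both terms of degree $-1$. The element $d\tau_x=d\tau_z$ lies in
$M[x^{-1}]\cap M[z^{-1}]=M$, and so it is a scalar. If it were zero, we could
write $\tau_x=d\eta_x$ and $\tau_z=d\eta_z$ in the respective localizations.
Then $\varepsilon+\eta_x-\eta_z$ would be closed, hence exact, in $L$, contrary
to \eqref{eq:epsilon}. After rescaling, $d\tau_x=d\tau_z=1$.

Put $A_1=M/O(\tau_x)$. Multiplication by $z$ is injective on $M[x^{-1}]/M$,
so $zu\in O(\tau_x)$ implies $u\in O(\tau_x)$. Thus $z$ is a non-zero-divisor
in $A_1$. Let $\bar\tau_z$ be the image of $\tau_z$ in $A_1[z^{-1}]$, and put
$A_2=A_1/O(\bar\tau_z)$. Finally, let $A_3$ be the quotient of $A_2$ by the sum
of $A_2^{>N}$ and a complement of the cocycles in $A_2^N$. This last ideal is
acyclic because $H^{>N}(M)=0$. By Lemma~\ref{lem:acyclic}(2), the surjection
$M\to A_3$ is a quasi-isomorphism. It kills $u$ whenever $\tau_xu\in M$, or
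$\tau_zu\in M$, or $|u|>N$. We show that it kills $\m^{2n+1}$.

Let $u$ be a monomial not involving $z$. Every term of $\varepsilon u$ has
negative $z$-exponent, so $\varepsilon u\in L^+$ implies
$\varepsilon u\in M[z^{-1}]$. By \eqref{eq:epsilon}, it follows that
$\varepsilon v\in M[z^{-1}]$ for every monomial $v$ with at least $n+1$ factors
different from $z$. Moreover
\[
 \tau_xu=\tau_zu+\varepsilon\,du-d(\varepsilon u).
\]
Hence $\tau_xu\in M$ as soon as $\varepsilon u$ and $\varepsilon\,du$ lie in
$M[z^{-1}]$. This happens in the following three cases.
\begin{enumerate}
\item[(a)] The monomial $u$ has length at least $n+2$. Each term of $du$
retains all but one of its factors.
\item[(b)] One has $u=x^{n+1}$. Each term of $dx$ contains an odd generator,
so each term of $du$ has at least $n+1$ factors different from $z$.
\item[(c)] One has $u=x^ny_j$ and $n|x|\neq N$. Then $\lambda(x^nM)=0$, so
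$\varepsilon x^n\in M[z^{-1}]$, which handles $x^ndy_j$. The terms of
$x^{n-1}(dx)y_j$ are handled as in (b).
\end{enumerate}
The same statements hold with $x$ and $z$ exchanged.

Now let $x^iz^jv$ be a monomial with nonzero image in $A_3$, where $v$ is a
product of $s$ odd generators. If $s=0$, then $i,j\leq n$ by (b). If $s\geq1$,
then $i,j\leq n+1-s$ by (a), so the length is at most $2n+2-s$. A length
greater than $2n$ therefore requires $s=1$ and $i=j=n$. In that case (c) gives
$n|x|=N$. The monomial then has degree greater than $N$, a contradiction.
\end{proof}

\section{A \L ojasiewicz inequality from category}\label{sec:arcs}

If an even generator $x$ is closed, then $x^{n+1}$ is a boundary and so lies in
$I$. Even generators need not be closed. The next proposition replaces this
argument by an estimate along formal arcs.

\begin{proposition}\label{prop:arcs}
Let $\varphi:S\to\CC[[t]]$ be a homomorphism. Suppose that $\varphi(\nn)$ and
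$\varphi(I)$ generate the ideals $(t^a)$ and $(t^b)$, with $1\leq a<\infty$.
Then $b\leq(n+2)a$.
\end{proposition}

Write $M=\Lambda V$. We use the standard model of the path space
\cite[Section~15(c), Example~1]{FHT}. It is a relative Sullivan algebra
$\PP=(M\otimes M\otimes\Lambda\bar V,D)$ over $M\otimes M$, with
$|\bar v|=|v|-1$, together with a cdga map $\PP\to M$ extending
multiplication. If $v'=v\otimes1$ and $v''=1\otimes v$, then
\begin{equation}\label{eq:path}
 D\bar v\equiv v''-v'\quad
 \text{modulo the ideal generated by the $w',w''$ with $|w|<|v|$}.
\end{equation}

Let $T$ be a commutative $\Q$-algebra, placed in even parity with zero
differential. Let $M\to T$ be a map of differential algebras that preserves
parity, though not necessarily degree. Form
\[
 E=\PP\otimes_MT,\qquad F(T)=E/\m E=T\otimes\Lambda\bar V.
\]
The tensor product uses the second copy of $M$, and $\m$ acts through the
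first. The following lemma is an algebraic form of a classical fact: classes
that vanish on the fibre of a fibration have nilpotency bounded by the category
of the base.

\begin{lemma}\label{lem:fibre}
If $g\in T$ is a boundary in $F(T)$, then $g^{n+1}=0$.
\end{lemma}
\begin{proof}
Take $M'$ as in (E4). The map
$M'\otimes_M\PP\to(M/\m^{n+1})\otimes_M\PP$ is a quasi-isomorphism, since $\PP$
is semifree over the first copy of $M$. Both sides are semifree over the second
copy, so the map is a homotopy equivalence of modules over that copy
\cite[Section~6]{FHT}. It remains one after applying $-\otimes_MT$. Thus
$M'\otimes_ME\to E/\m^{n+1}E$ is a quasi-isomorphism. The retraction $M'\to M$
splits $E\to M'\otimes_ME$. It follows that $H(E)\to H(E/\m^{n+1}E)$ is
injective.

By hypothesis there is an odd $\xi\in E$ with $u=g-D\xi\in\m E$. The cocycle
$u^{n+1}$ lies in $\m^{n+1}E$, so it is a boundary in $E$. The map $\PP\to M$
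induces a map of differential $T$-algebras $E\to T$. This map kills boundaries
and sends $u$ to $g$. Hence $g^{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
By (E1), $b$ is finite. We may assume $b>a$. For $j\leq b$ put
$T_j=\CC[t]/(t^j)$. Extend $\varphi$ to $M\to T_j$ by sending the odd
generators to zero. This map kills each $dx_i$, which is odd, and sends $dy_i$
to $\varphi(f_i)=0$. So $F(T_j)$ is defined.

Among the even generators whose image has order exactly $a$, choose $x$ of
least degree. Every generator of smaller degree maps into $(t^{a+1})$. By
\eqref{eq:path},
\[
 D\bar x=t^a\theta\quad\text{in }F(T_b),\qquad
 \theta\in\CC^\times+tF(T_b)^{\mathrm{even}}.
\]
The element $\theta$ is invertible, because $t$ is nilpotent. From $D^2=0$ we
get $t^aD\theta=0$. Since $F(T_b)$ is free over $T_b$, this means that
$D\theta\in t^{b-a}F(T_b)$.

Thus $\theta$ becomes an invertible cocycle in $F(T_{b-a})$, and there
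$t^a=D(\bar x\theta^{-1})$. Lemma~\ref{lem:fibre} gives $t^{a(n+1)}=0$ in
$T_{b-a}$. That is, $b-a\leq a(n+1)$.
\end{proof}

\section{The Skoda complex as an acyclic ideal}\label{sec:skoda}

\subsection{Multiplier ideals}

Choose a log resolution $\pi:Z\to\operatorname{Spec}S$ of $I$ and $\nn$,
defined over $\Q$. Write $I\OO_Z=\OO_Z(-G)$ and $\nn\OO_Z=\OO_Z(-G_0)$, and let
$K_\pi\geq0$ be the relative canonical divisor. For an integer $c\geq0$, the
multiplier ideal of $I^c$ is
\[
 \JJ_c=\Gamma\bigl(Z,\OO_Z(K_\pi-cG)\bigr)\subset S.
\]
Its formation commutes with extension of scalars to $\CC$. The definition gives
\begin{equation}\label{eq:basic}
 \JJ_0=S,\qquad I\JJ_c\subset\JJ_{c+1}\subset\JJ_c.
\end{equation}
Let $Y$ be the span of $y_1,\ldots,y_r$. Let $\delta$ be the $S$-linear Koszul
differential on $S\otimes\Lambda Y$ given by $\delta y_j=f_j$. We quote three
facts from \cite[Chapter~9]{Laz}.
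\begin{enumerate}
\item[(M1)] The ideal $\JJ_c$ does not depend on the resolution. It is
therefore preserved by the $\CC^\times$-action defining the grading of $S$, and
so it is graded.
\item[(M2)] A polynomial $g$ lies in $\JJ_c$ if and only if $|g|^2/|f|^{2c}$ is
locally integrable on $\CC^k$, where $|f|^2=\sum|f_j|^2$
\cite[Section~9.3.D]{Laz}.
\item[(M3)] The Skoda complex
\[
 0\to\JJ_0\otimes\Lambda^rY\xrightarrow{\delta}\JJ_1\otimes\Lambda^{r-1}Y
 \xrightarrow{\delta}\cdots\xrightarrow{\delta}\JJ_{r-1}\otimes Y
 \xrightarrow{\delta}\JJ_r\to0
\]
is exact \cite[Theorem~9.6.36]{Laz}.
\end{enumerate}
In (M3) the $f_j$ need not be independent. They define a surjection
$\OO_Z^r\to\OO_Z(-G)$, whose Koszul complex is exact. After twisting, its terms
are sums of the sheaves $\OO_Z(K_\pi-cG)$ with $0\leq c\leq r$. These have no
higher cohomology, by local vanishing, and (M3) is the complex of global
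sections.

\begin{lemma}\label{lem:size}
One has $\nn^{c(n+2)}\subset\JJ_c$.
\end{lemma}
\begin{proof}
By (E1), $G$ and $G_0$ have the same support. Over $\CC$, take a formal arc
transverse to a component of this support at a general point. The ideals $\nn$
and $I$ vanish along the arc to orders equal to the coefficients of that
component in $G_0$ and $G$. Proposition~\ref{prop:arcs} therefore gives
$G\leq(n+2)G_0$. As $K_\pi$ is effective, the inclusion follows.
\end{proof}

The differential of $M$ need not be $S$-linear, so we must also control
derivatives.

\begin{lemma}\label{lem:derivative}
For $c\geq1$ and every $i$, one has $\partial_{x_i}\JJ_c\subset\JJ_{c-1}$.
\end{lemma}
\begin{proof}
Let $g\in\JJ_c$ and put $u=|f|$. By (E1) the function $u$ vanishes only at the
origin, so it suffices to check (M2) there. Let $C_0$ be a Lipschitz constant
for $u$ on the unit ball $U\subset\CC^k$. For $0<|p|<1/2$, let $U_p$ be the
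ball with centre $p$ and radius $u(p)/(2C_0)$. Then $U_p\subset U$, and
$u(p)/2\leq u\leq3u(p)/2$ on $U_p$.

Cauchy's estimate gives
$|\partial_{x_i}g(p)|^2\leq C_1u(p)^{-2k-2}\int_{U_p}|g|^2$. Hence
\[
 \frac{|\partial_{x_i}g(p)|^2}{u(p)^{2(c-1)}}
 \leq C_2\int_{U_p}\frac{|g(w)|^2}{u(w)^{2c+2k}}\,dw.
\]
If $w\in U_p$, then $|p-w|\leq u(w)/C_0$. For fixed $w$, the set of such $p$
has volume at most $C_3u(w)^{2k}$. Integrating in $p$ and exchanging the
integrals, we obtain
\[
 \int_{|p|<1/2}\frac{|\partial_{x_i}g|^2}{u^{2(c-1)}}
 \leq C_2C_3\int_U\frac{|g|^2}{u^{2c}}<\infty.\qedhere
\]
\end{proof}

\subsection{The quadratic bound}

\begin{proposition}\label{prop:skoda}
The subspace
\[
 J=\bigoplus_{i=0}^rJ_i\subset M,\qquad J_i=\JJ_{r-i}\otimes\Lambda^iY,
\]
is a graded acyclic differential ideal of $(M,d)$.
\end{proposition}
\begin{proof}
It is an ideal by \eqref{eq:basic}, and it is graded by (M1). Parity gives
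\[
 dx_j\in S\otimes\Lambda^{\geq1}Y,\qquad
 dy_j-f_j\in S\otimes\Lambda^{\geq2}Y.
\]
So $d=\delta+d'$, where $\delta$ lowers the number of odd factors by one and
the derivation $d'$ raises it by at least one. By \eqref{eq:basic},
$\delta J\subset J$. Also $d'J_r=0$. For $i<r$, $g\in\JJ_{r-i}$ and
$v\in\Lambda^iY$, Lemma~\ref{lem:derivative} gives
\[
 d'(gv)=\sum_j(\partial_{x_j}g)(dx_j)v+g\,d'v
 \in\JJ_{r-i-1}\otimes\Lambda^{\geq i+1}Y\subset J.
\]
Thus $dJ\subset J$.

Let $u=u_i+u_{i+1}+\cdots$ be a cocycle, with $u_j\in J_j$. The component of
$du$ with $i-1$ odd factors is $\delta u_i$, so $\delta u_i=0$. By (M3),
$u_i=\delta v$ for some $v\in J_{i+1}$, where $J_{r+1}=0$. Then $u-dv$ is a
cocycle in $\bigoplus_{j>i}J_j$. After at most $r+1$ such steps, $u$ is written
as the boundary of an element of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(3)]
Consider a monomial of length at least $r(n+2)$ with $i$ odd factors. Its
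polynomial part has length at least $r(n+2)-i\geq(r-i)(n+2)$, so it lies in
$\JJ_{r-i}$ by Lemma~\ref{lem:size}. The ideal of
Proposition~\ref{prop:skoda} therefore contains $\m^{r(n+2)}$. Hence
$\Hnil(M)<r(n+2)$, and $r\leq n$ by (E3).
\end{proof}

\section{Consequences and open questions}\label{sec:questions}

The two main theorems combine as follows.

\begin{corollary}
Among rationally elliptic spaces with
$\dim\pi_{\mathrm{even}}\otimes\Q\leq2$, the supremum of $\Hnil/\catz$ equals
$2$. The same holds for the closed smooth manifolds in this class with any
prescribed lower bound on rational connectivity.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:upper} bounds the ratio by $2$. By \eqref{eq:doubling}, it
tends to $2$ along $W_{m,10m+5,K}$ for each $K$.
\end{proof}

\begin{corollary}
On rationally elliptic spaces with $\nilh=n$, the gap $\Hnil-\nilh$ is less
than $n(n+1)$. On closed rationally elliptic manifolds of total rational
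homotopy rank $37$, the gap is unbounded.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:upper}(3), and Theorem~\ref{thm:main} with $m=2$.
\end{proof}

For three or more even generators we do not determine the true rate of growth.
Our examples give ratios tending to $2$, whereas our general upper bound is
quadratic in the category. Is $\Hnil/\catz$ bounded on all elliptic spaces?
Parts (1) and (2) of Theorem~\ref{thm:upper} also raise the question whether
$\Hnil\leq k\cdot\catz$ for every $k\geq1$. Finally, the proof of the quadratic
bound needs finitely many generators. It leaves open Parent's question about
fixed $\nilh$ for spaces that are not elliptic.

\end{document}
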